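\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mmod}[1]{\,\,(\text{mod}\,\,#1)}
\DeclareMathOperator{\ord}{ord}
\def\calM{{\mathcal M}}
\def\calO{{\mathcal O}}
\def\dbN{{\mathbb N}}
\def\dbZ{{\mathbb Z}}
\def\dbQ{{\mathbb Q}}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[Artin's Conjecture and the binomial theorem]{Artin's Conjecture, diagonal systems\\ and the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} Using only Euler's theorem and the binomial theorem, we prove Wooley's result that for every prime $p$ and every $r\ge 2$, infinitely many systems of $r$ diagonal forms violate Artin's conjecture over $\dbQ_p$.\end{abstract}
\maketitle

\section{Introduction} Artin's Conjecture (AC), in its version for systems, predicts that forms of degrees $d_1,\ldots ,d_r$ over $\dbQ_p$ share a non-trivial $p$-adic zero as soon as they involve more than $d_1^2+\ldots +d_r^2$ variables (see \cite[Preface]{Art1965}). Ax and Kochen \cite{AxK1965} confirmed this for all primes exceeding a bound that depends on the degrees. Terjanian \cite{Ter1966} refuted it with a quartic form over $\dbQ_2$, and counter-examples are now known for every prime (see \cite{ArK1981,Bro1966,Bro1984,LM1983}). A single diagonal form always obeys the conjecture, by work of Davenport and Lewis \cite{DL1963}, but Wooley \cite[Theorem 1.1]{Woo2015} discovered that two diagonal forms need not. This note gives a very short proof of his theorem.

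\begin{theorem}[Wooley]\label{theorem1.1} Fix a prime $p$ and an integer $r\ge 2$. For infinitely many $r$-tuples $(d_1,\ldots ,d_r)$, there exist diagonal forms of these degrees, in more than $d_1^2+\ldots +d_r^2$ variables, that have no common non-trivial zero over $\dbQ_p$.
\end{theorem}

Several families of pairs of diagonal forms are known to satisfy AC. Among them are pairs of distinct odd degrees \cite{Kna2012}, pairs in which one form is linear \cite{BR2018}, and pairs of equal degree when $p$ is odd \cite{Kae2020}. The only earlier proof of Theorem \ref{theorem1.1} known to us is Wooley's. It extends the $p$-adic interpolation lemma of Lewis and Montgomery \cite{LM1983}, and it requires primitive roots, estimates for the power of $p$ dividing certain products of differences, and a separate treatment of the prime $2$.

None of this is needed if one chooses the degrees to be $k,2k,\ldots ,rk$. The equations can then be added together so that each variable $x$ appears only through the polynomial $1-(1-x^k)^r$, and for suitable $k$ this polynomial counts units modulo a high power of $p$. We are led to the following explicit family.

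\begin{theorem}\label{theorem1.2} Let $p$ be a prime, let $r,h,w\in \dbN$, and put
$$k=\phi(p^h)=p^{h-1}(p-1)\quad \text{and}\quad n=p^{rh}.$$
If $k\ge rhw$, then the system
\begin{equation}\label{1.1}
\sum_{l=0}^{w-1}n^l\sum_{i=1}^{n-1}x_{il}^{mk}=0\quad (1\le m\le r)
\end{equation}
has only the trivial solution over $\dbQ_p$.
\end{theorem}

To deduce Theorem \ref{theorem1.1}, let $r\ge 2$ and take $w=r^3$. Since $k\ge 2^{h-1}$, the hypothesis $k\ge rhw$ holds for all large $h$. Also $n\ge p^{2h}>k^2$, so the number of variables in (\ref{1.1}) is
$$w(n-1)\ge r^3k^2>k^2+(2k)^2+\ldots +(rk)^2.$$
Thus every large $h$ supplies a counter-example, and distinct values of $h$ give distinct tuples of degrees. This proves Theorem \ref{theorem1.1}.

Smaller parameters also work. For instance, the choice $p=3$, $r=2$, $h=w=3$ gives two forms of degrees $18$ and $36$ in $2184$ variables, whereas $18^2+36^2=1620$.

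The arrangement of the variables in blocks weighted by powers of $p$ is classical (see \cite{DL1963}), and (\ref{1.1}) is modelled on the system in \cite{Woo2015}. The principle that vanishing power sums force the number of units to be divisible by a high power of $p$ underlies \cite{ArK1981,Bro1984,LM1983}. Polynomials that take only the values $0$ and $1$ modulo a prime power already occur in \cite{Bro1966,Ter1966}, and $1-(1-z)^r$ is a one-sided version of the modulus-amplifying polynomials of Toda, Yao, and Beigel and Tarui (see \cite{BT1994}). Our contribution is the observation that this polynomial replaces the whole interpolation argument.

Wooley obtains Theorem \ref{theorem1.1} from an auxiliary statement \cite[Theorem 1.2]{Woo2015} in which the degrees need not form a progression. We make no use of it, but include a proof so that both theorems of his paper are covered.

\begin{theorem}[Wooley]\label{theorem1.3} Let $p$ be a prime and let $h,M\in \dbN$, with $h\ge 3$ if $p=2$. Put $k=\phi(p^h)$ and $W=\lfloor k/(h+1)\rfloor$, and let $\calM$ consist of $r$ integers from $[M,2M)$. If the system
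\begin{equation}\label{1.2}
\sum_{l=0}^{W-1}p^{l(h+1)M}\sum_{i=1}^sx_{il}^{mk}=0\quad (m\in \calM)
\end{equation}
has a non-trivial solution over $\dbQ_p$, then $s\ge p^{rh}$.
\end{theorem}

For fixed $p$ and $r$, taking $w=\lfloor k/(rh)\rfloor$ in Theorem \ref{theorem1.2} gives insoluble systems whose number of variables has order $k^{r+1}/\log k$. This is the order of magnitude that Theorem \ref{theorem1.3} provides, so the shorter argument loses nothing in the rate of growth. The proof of Theorem \ref{theorem1.1} is completed in \S2, and \S3 is devoted to Theorem \ref{theorem1.3} alone.

Below, $\ord$ denotes the $p$-adic valuation, and congruences are taken in $\dbZ_p$.

\section{The proof of Theorem \ref{theorem1.2}}
We keep the notation and hypothesis of the theorem, and put
$$F(x)=1-(1-x^k)^r=\sum_{m=1}^r(-1)^{m-1}\binom{r}{m}x^{mk}.$$

\begin{lemma}\label{lemma2.1} Let $x\in \dbZ_p$. If $x$ is a unit, then $F(x)\equiv 1\mmod{n}$. Otherwise, one has $F(x)\equiv 0\mmod{n^w}$.
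\end{lemma}

\begin{proof} If $x$ is a unit, then $p^h$ divides $1-x^k$ by Euler's theorem, so $n=p^{rh}$ divides $(1-x^k)^r$. If $p\mid x$, then $p^k$ divides $F(x)$, and $n^w=p^{rhw}$ divides $p^k$.
\end{proof}

Suppose now that (\ref{1.1}) has a non-trivial solution. After scaling, we may assume that all the $x_{il}$ lie in $\dbZ_p$ and that at least one is a unit. Multiply the $m$th equation by $(-1)^{m-1}\binom{r}{m}$ and sum over $m$. This gives
\begin{equation}\label{2.1}
\sum_{l=0}^{w-1}n^l\sum_{i=1}^{n-1}F(x_{il})=0.
\end{equation}
Let $u$ be the least index for which the block $x_{1u},\ldots ,x_{n-1,u}$ contains a unit, and let $t$ be the number of units in this block, so that $1\le t\le n-1$. Reduce (\ref{2.1}) modulo $n^{u+1}$. The blocks with $l>u$ disappear. By Lemma \ref{lemma2.1}, so do all the non-units, because $u+1\le w$, and each of the $t$ remaining terms contributes $n^u$. Hence
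$$n^ut\equiv 0\mmod{n^{u+1}}.$$
Thus $n$ divides $t$, which is impossible. This proves Theorem \ref{theorem1.2}, and with it Theorem \ref{theorem1.1}.\qed

\medskip
We remark that, since no primitive root is involved, the same argument proves Theorem \ref{theorem1.1} over any finite extension $K$ of $\dbQ_p$ (for general forms over such fields, see Alemu \cite{Ale1985}). Let $\calO$ be the ring of integers of $K$, let $e$ be the ramification index, and let $c$ be the order of $(\calO/p\calO)^\times$. Take $k=cp^{h-1}$ and $w=c^2r^3$. For $j\ge 1$, the $p$th power of an element of $1+p^j\calO$ lies in $1+p^{j+1}\calO$, so $x^k\in 1+p^h\calO$ for every unit $x$. When $h$ is large we have $k\ge erhw$, so $x^k\in n^w\calO$ for every non-unit $x\in \calO$. Lemma \ref{lemma2.1} and the argument following it therefore hold in $\calO$, and $w(n-1)\ge r^3k^2$ as before.

\section{The proof of Theorem \ref{theorem1.3}}
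For an arbitrary set $\calM$ we do interpolate. What follows is a condensed form of the argument of \cite{LM1983,Woo2015}, and we claim no new idea for it. Working with $1+p^h$ in place of a primitive root allows all primes to be treated together.

Write $A=(h+1)M$. Given a non-trivial solution of (\ref{1.2}), scale it and define $u$ and $t$ as in \S2, so that $1\le t\le s$. Let $z_1,\ldots ,z_t$ be the $k$th powers of the units in block $u$. Each non-unit contributes a multiple of $p^{kM}$ to (\ref{1.2}), and $kM\ge WA\ge (u+1)A$. Reducing modulo $p^{(u+1)A}$ therefore gives
\begin{equation}\label{3.1}
z_1^m+\ldots +z_t^m\equiv 0\mmod{p^A}\quad (m\in \calM).
\end{equation}
It suffices to show that $p^{rh}\mid t$.

Put $\gamma=1+p^h$. If $\ord (y-1)=a$ with $p^a>2$, the binomial theorem shows that $\ord (y^p-1)=a+1$, and that $\ord (y^j-1)=a$ when $p\nmid j$. Since $p^h>2$, it follows that
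\begin{equation}\label{3.2}
\ord (\gamma^j-1)=h+\ord j\quad (j\in \dbN).
\end{equation}
In particular, $\gamma$ has order $p^{A-h}$ modulo $p^A$, so its powers fill all the residue classes that are congruent to $1$ modulo $p^h$. By Euler's theorem we may thus write $z_i\equiv \gamma^{a_i}\mmod{p^A}$ with integers $a_i\ge 0$. The polynomial $f(T)=T^{a_1}+\ldots +T^{a_t}$ satisfies $f(1)=t$, and by (\ref{3.1}) we have $p^A\mid f(\gamma^m)$ for $m\in \calM$.

Divide $f$ by the monic polynomial $\prod_{m\in \calM}(T-\gamma^m)$, obtaining a quotient $Q\in \dbZ[T]$, and express the remainder by Lagrange's formula. At $T=1$ this yields
\begin{equation}\label{3.3}
t=Q(1)\prod_{m\in \calM}(1-\gamma^m)+\sum_{m\in \calM}f(\gamma^m)\prod_{j\in \calM\setminus \{m\}}\frac{1-\gamma^j}{\gamma^m-\gamma^j}.
\end{equation}
The first term on the right is divisible by $p^{rh}$. By (\ref{3.2}), each fraction has valuation at least $-\ord (m-j)$. For each $\nu\ge 1$, at most $(M-1)/p^\nu$ elements of $\calM\setminus \{m\}$ are congruent to $m$ modulo $p^\nu$, whence
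$$\sum_{j\in \calM\setminus \{m\}}\ord (m-j)\le \sum_{\nu=1}^\infty \frac{M-1}{p^\nu}<M.$$
Every term of the sum over $m$ in (\ref{3.3}) therefore has valuation at least $A-M=hM$, and $hM\ge rh$ because $r\le M$. Hence $p^{rh}\mid t$, and so $s\ge p^{rh}$.\qed

\end{document}
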